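\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={425pt,650pt},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1.}}
\DeclareMathOperator{\BUC}{BUC}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\conc}{conc}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title[Optimal rates for nonconvex Hamilton-Jacobi equations]{Optimal rates in the stochastic homogenization of nonconvex Hamilton-Jacobi equations in one space dimension}
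\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal rate of homogenization for coercive, nonconvex Hamilton-Jacobi equations on the line with a random potential of finite range of dependence. The error is of order $\ep^{1/3}$, plus an explicit term measuring how rarely the potential approaches its extreme values. Both terms are attained. For affine initial data, $\ep^{1/3}$ improves to $\ep^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and overview}
This paper concerns the size of the homogenization error for the problem
\begin{equation}\label{e.pde}
u^\ep_t+H(u^\ep_x)+V\Big(\frac x\ep\Big)=0\quad\text{in }\R\times(0,\infty),\qquad u^\ep(\cdot,0)=g.
\end{equation}
Here $H$ is a deterministic coercive function of arbitrary shape and $V$ is a bounded random potential. Armstrong, Tran and Yu~\cite{ATY} proved that, if $V$ is stationary, ergodic and uniformly continuous, then there is a continuous function $\bar H$ such that $u^\ep$ converges almost surely and locally uniformly to the solution of
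\begin{equation}\label{e.hom}
\bar u_t+\bar H(\bar u_x)=0\quad\text{in }\R\times(0,\infty),\qquad \bar u(\cdot,0)=g.
\end{equation}
We find the optimal rate of this convergence when $V$ has a finite range of dependence. Unless $V$ approaches its extreme values very rarely, the rate is $\ep^{1/3}$, which is slower than the central limit scaling.

\smallskip

For convex Hamiltonians, stochastic homogenization goes back to Souganidis~\cite{S} and Rezakhanlou and Tarver~\cite{RT}, and Rezakhanlou~\cite{R} gave conditions for a central limit theorem in one dimension. The first error estimates are due to Armstrong, Cardaliaguet and Souganidis~\cite{ACS}. For a class of level-set convex Hamiltonians in any dimension, they obtained every exponent below $1/8$ under a tail condition on the environment. They also showed that, without such a condition, the flat spot of $\bar H$ can make the convergence arbitrarily slow. Beyond level-set convexity, rates have been obtained for positively homogeneous Hamiltonians by Armstrong and Cardaliaguet~\cite{AC}, for Hamiltonians with strictly star-shaped sublevel sets by Feldman and Souganidis~\cite{FS}, and for certain noncoercive game Hamiltonians by Davini, Saona and Ziliotto~\cite{DSZ}.

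\smallskip

None of these results covers a general $H$ in~\eqref{e.pde}. On the line, a star-shaped set is an interval, so even a double well is excluded. The qualitative theory, by contrast, is well developed. The theorem of~\cite{ATY} was extended to nonseparable Hamiltonians by Gao~\cite{G}, and to viscous equations by Davini~\cite{D}, Kosygina and Yilmaz~\cite{KY} and Jin~\cite{J}, while Ziliotto~\cite{Z} showed that it fails in dimension two. To our knowledge, no algebraic rate was available for a general nonconvex $H$ in a random medium, even in one dimension. The exponent $1/3$ also occurs in the periodic estimate of Capuzzo-Dolcetta and Ishii~\cite{CDI}, but that estimate relies on bounded correctors, which we do not have.

\smallskip

Our starting point is the main idea of~\cite{ATY}. On a part of the graph of $H$ whose bumps are smaller than the oscillation of $V$, the equation $H(v')+V=\mu$ has an ordered family of solutions with shocks. Each large oscillation of $V$ forces them onto a definite branch of $H^{-1}$, and the different parts are joined by flat pieces of $\bar H$. We use the forcing as a source of independence, and we use the order to treat $x$ as a time variable. This allows us to assemble the whole family into a single random test function for the doubling of variables.

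\subsection{Precise statement of the main results}
We assume that
\begin{equation}\label{e.H}
H\in C^{0,1}_{\rm loc}(\R)\quad\text{and}\quad \lim_{|p|\to\infty}H(p)=+\infty.
\end{equation}
The potential is sampled from a probability measure $\P$ on $\BUC(\R)$. For $E\subseteq\R$, let $\F(E)$ be the $\sigma$-algebra generated by $\{V(x):x\in E\}$. We require the following.
\begin{itemize}
\item[(P1)] $\P$ is invariant under integer translations.
\item[(P2)] $\F(E)$ and $\F(E')$ are independent whenever $\operatorname{dist}(E,E')\ge1$.
\item[(P3)] There are $m>0$ and a modulus $\omega$ such that, almost surely, $\sup V=0$, $\inf V=-m$ and $|V(x)-V(y)|\le\omega(|x-y|)$ for all $x,y$.
\end{itemize}
By ergodicity, (P3) is only a normalization which excludes constant potentials. A translation of $V$ by an independent uniform variable in $[0,1]$ puts us in the setting of~\cite{ATY}. The convergence proved there extends to Lipschitz data by finite speed of propagation, and we use it only to identify $\bar H$.

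The frequency with which $V$ approaches its extreme values is measured by
\[
\pi(\sigma):=\min\Big\{\P\big[\max_{[0,1]}V\ge-\sigma\big],\ \P\big[\min_{[0,1]}V\le-m+\sigma\big]\Big\},
\]
which is positive for $\sigma>0$. We set
\[
\rho(\ep):=\inf_{\sigma>0}\Big(\sigma+\frac{\ep|\log\ep|}{\pi(\sigma)}\Big),\qquad
\mathcal E_\ep(g):=\sup_{|x|\le R,\ 0\le t\le R}|u^\ep(x,t)-\bar u(x,t)|,
\]
and write $\|\cdot\|_q$ for the norm of $L^q(\P)$. Differential inequalities are always meant in the viscosity sense.

\begin{theorem}\label{t.main}
Assume \eqref{e.H} and {\rm(P1)--(P3)}. For all $L,R,q\ge1$ there is a constant $C$ such that, for $0<\ep\le1/2$,
\begin{equation}\label{e.main}
\Big\|\sup_{\Lip(g)\le L}\mathcal E_\ep(g)\Big\|_q\le C\big(\ep^{1/3}+\rho(\ep)\big).
\end{equation}
For affine data $g(x)=px$ with $|p|\le L$, we have
\begin{equation}\label{e.affine}
\|\mathcal E_\ep(g)\|_q\le C\big(\ep^{1/2}+\rho(\ep)\big).
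\end{equation}
\end{theorem}

Neither term in~\eqref{e.main} can be improved.

\begin{theorem}\label{t.lower}
{\rm(i)} There are $H$ and $\P$ satisfying \eqref{e.H} and {\rm(P1)--(P3)} with $\pi\equiv1$, a Lipschitz function $g$ and a time $\gamma>0$ such that, almost surely,
\[
\liminf_{\ep\to0}\ \ep^{-1/3}\big(u^\ep(1,\gamma)-\bar u(1,\gamma)\big)>0.
\]
The Hamiltonian can be chosen quasi-convex, or with two wells.

{\rm(ii)} For each $\theta>0$ there is $\P$ satisfying {\rm(P1)--(P3)}, with $\pi(\sigma)=\sigma^\theta$ for $\sigma\le1$, such that for $H(p)=|p|$ and $g=0$, almost surely,
\[
\liminf_{\ep\to0}\ (\ep|\log\ep|)^{-1/(1+\theta)}\sup_{|x|\le1}\big(u^\ep(x,1)-\bar u(x,1)\big)>0.
\]
\end{theorem}

Thus, among potentials with $\pi(\sigma)\ge c\sigma^\theta$ for small $\sigma$, the optimal rate in every $L^q(\P)$ is
\[
\ep^{1/3}\quad\text{if }0\le\theta<2,\qquad\qquad(\ep|\log\ep|)^{1/(1+\theta)}\quad\text{if }\theta\ge2.
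\]
Two mechanisms account for these rates.

\smallskip
\noindent{\it $\bullet$ Random shocks.} Discretizing the energy $\mu$ with mesh $\delta$ costs $\delta T$ over a time $T=1/\ep$. A change of $\mu$ by $\delta$ may move a shock by a distance of order one, with probability of order $\delta$. The derivative of the corrector with respect to its slope then accumulates a variance $1/\delta$ per unit length, and contributes an error $(T/\delta)^{1/2}$. The two errors balance at $T^{2/3}$. Affine data involve only one energy, so they do not feel this effect.

\smallskip
\noindent{\it $\bullet$ Flat pieces.} A slope can be moved across a flat piece at a local extremum of $\bar H$ only at special points, for which we take the points where $V$ is almost extremal. The gaps between them produce $\rho(\ep)$. This is the phenomenon found in~\cite{ACS}, and Theorem~\ref{t.lower}(ii) quantifies their observation.

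\smallskip

Several tools come from elsewhere. Adapting the test function to a random Hamiltonian is an idea of Lions and Souganidis~\cite{LS}. We construct it by implicit steps, as in Crandall and Liggett~\cite{CLi}, and follow its monotone derivative through the inverse function, as in Bolley, Brenier and Loeper~\cite{BBL}. The martingale approximation is Gordin's~\cite{Go}. The passage across flat pieces is related to the gluing in~\cite{ATY} and the bridging in~\cite{KY}.

\section{Preliminaries}

Fix $L,q\ge1$. Constants $C,c>0$ may depend on $H,\P,L,q$, but never on the parameters $T,\delta,\sigma$ below. Let $u$ denote the solution of~\eqref{e.pde} with $\ep=1$, and let $Q_T:=[-T,T]\times[0,T]$. The class of $L$-Lipschitz data is invariant under $g\mapsto\ep^{-1}g(\ep\,\cdot)$. Taking $T=R/\ep$, we see that Theorem~\ref{t.main} follows from the next statement.

\begin{theorem}\label{t.unit}
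For all $T\ge2$ and $\sigma>0$,
\[
\Big\|\sup_{\Lip(g)\le L}\ \sup_{Q_T}|u-\bar u|\Big\|_q\le C\Big(T^{2/3}+\sigma T+\frac{\log T}{\pi(\sigma)}\Big).
\]
For a fixed datum $g(x)=px$ with $|p|\le L$, the same bound holds with $T^{1/2}$ in place of $T^{2/3}$.
\end{theorem}

By coercivity, $|u_t|+|u_x|\le C$ for all these data. After changing $H$ outside a compact interval, we may therefore assume that $H$ is $M$-Lipschitz on $\R$ for some $M\ge1$. We say that $v$ is a \emph{supersolution at level $\mu$} if $H(\xi)+V(x)\ge\mu$ for all $x$ and all $\xi\in D^-v(x)$. The minimum of two such functions is again one.

We recall two standard facts; see~\cite{CL,CIL}.

\begin{lemma}\label{l.comp}
{\rm(i)} Let $\mathcal H(\xi,z)$ be $M'$-Lipschitz in $\xi$, and uniformly continuous in $z$ uniformly in $\xi$. If $w_1,w_2$ are a Lipschitz subsolution and supersolution of $w_t+\mathcal H(Dw,z)=0$ in $B_r\times(0,\infty)$, then
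\[
(w_1-w_2)(z,t)\le\sup_{B_r}(w_1-w_2)(\cdot,0)\quad\text{whenever }|z|+M't<r.
\]
{\rm(ii)} If $v$ is a Lipschitz solution of $v_t+G(v_y)=0$ with $G$ continuous, then $w(x,y,t):=u(x,t)-v(y,t)$ satisfies $w_t+H(w_x)+V(x)-G(-w_y)\le0$.
\end{lemma}

We next cut the graph of $H$ into pieces whose bumps are smaller than $m$.

\begin{definition}\label{d.piece}
Given $D\in[0,m)$, an interval $[a,b]$ is an \emph{increasing piece} if $H(a)=\min_{[a,b]}H$, $H(b)=\max_{[a,b]}H$, $H(b)-H(a)\ge m$, and
\begin{equation}\label{e.drop}
H(p)-H(p')\le D\quad\text{whenever }a\le p\le p'\le b.
\end{equation}
It is a \emph{decreasing piece} if $-H$ has these properties.
\end{definition}

\begin{lemma}\label{l.pieces}
There are $D\in[0,m)$ and $c_0<\dots<c_\ell$, with $\ell$ even, such that $[c_{i-1},c_i]$ is a decreasing piece for odd $i$ and an increasing piece for even $i$. Moreover $c_0<-L$, $c_\ell>L$ and $H(c_0)=H(c_\ell)>m+\max_{[-L,L]}H$.
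\end{lemma}

\begin{proof}
Let $c_0$ and $c_\ell$ be the first points to the left and to the right of $[-L,L]$ at which $H=1+m+\max_{[-L,L]}H$. Consider increasing sequences with these endpoints, with $\ell$ even and $(-1)^i(H(c_i)-H(c_{i-1}))\ge m$ for all $i$. One exists with $\ell=2$, and consecutive points are at least $m/M$ apart. Choose $\ell$ maximal and then, by compactness, maximize $\sum_i|H(c_i)-H(c_{i-1})|$.

Each interior $c_i$ is an extremum of $H$ on $[c_{i-1},c_{i+1}]$, since otherwise moving it would increase the sum. So the extrema of $H$ on each $[c_{i-1},c_i]$ are attained at the endpoints. If $i$ is even and $H(p)-H(p')\ge m$ for some $p<p'$ in this interval, we can insert $p,p'$ into the sequence, contradicting the maximality of $\ell$. Odd $i$ are treated likewise. Compactness gives $D<m$.
\end{proof}

Two changes of variables will be used. Both preserve (P1)--(P3) and $\pi$.
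\begin{itemize}
\item[(S1)] The reflection $x\mapsto-x$ replaces $(H,V)$ by $(H(-\,\cdot),V(-\,\cdot))$. It turns a decreasing piece $[a,b]$ into an increasing piece $[-b,-a]$.
\item[(S2)] The change $u\mapsto-u$ replaces $(H,V)$ by $(m-H(-\,\cdot),-m-V)$. It turns a piece $[a,b]$ into a piece $[-b,-a]$ of the same type.
\end{itemize}

Finally, set $W:=[-5MT,5MT]$. Let $\Lambda$ be the smallest positive integer such that every closed subinterval of $W$ of length $\Lambda$ contains a point where $V\ge-\sigma$ and a point where $V\le-m+\sigma$. An interval of length $n$ contains at least $n/2-2$ consecutive intervals of the form $[2i,2i+1]$, and the restrictions of $V$ to these are independent. Hence $\P[\Lambda>n]\le CTe^{-\pi(\sigma)n/2}$, and so
\begin{equation}\label{e.Lambda}
\|\Lambda\|_q\le C\,\frac{\log T}{\pi(\sigma)}.
\end{equation}

\section{Stationary solutions on a monotone piece}\label{s.stat}

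In this section $[a,b]$ is an increasing piece. Set
\[
\gamma_0:=\frac{m-D}4,\qquad
\kappa:=\frac1{2M}\min\Big\{\E\int_0^1(-V)\,dx,\ \E\int_0^1(V+m)\,dx\Big\}>0.
\]
Fix $\delta_0\in(0,1)$ smaller than $\gamma_0$, than $M\kappa$, and than every positive number among $|H(c_i)-H(c_{i-1})|-m$. Let $0<\delta\le\delta_0$. Choose $h$, the reciprocal of an integer, with $\omega(h)\le\delta$, and put
\[
I_n:=[nh,(n+1)h],\qquad V_n:=V\big((n+\tfrac12)h\big).
\]
Thus $|V-V_n|\le\delta$ on $I_n$.

\subsection{Resets}
We call $n$ a \emph{reset} if there is $n'>n$ such that
\begin{equation}\label{e.reset}
V_n-V_{n'}>D\quad\text{and}\quad V_n=\max_{n\le i\le n'}V_i.
\end{equation}
We call $k\in\Z$ \emph{good} if
\[
\max_{[4k,4k+1]}V\ge-\gamma_0\quad\text{and}\quad\min_{[4k+2,4k+3]}V\le-m+\gamma_0.
\]
These events are independent, and their common probability is at least $\pi(\gamma_0)^2$. Hence $\tau_k:=\min\{i\ge1:k-i\text{ is good}\}$ has a geometric law independent of $\delta$.

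Suppose $k$ is good. Then there are $n_1<n'$ with $I_{n_1},I_{n'}\subset[4k,4k+3]$ and $V_{n_1}-V_{n'}\ge m-2\gamma_0-2\delta>D$. A maximizer of $V_i$ over $n_1\le i\le n'$ is a reset. Let $n$ be the smallest index satisfying~\eqref{e.reset} for some $n'$ with $I_n,I_{n'}\subset[4k,4k+3]$, and set $x_k:=(n+1)h$. If $k$ is not good, set $x_k:=x_{k-1}$. The $k$th \emph{cell} is $[x_{k-1},x_k]$, and its length satisfies
\[
K_k:=x_k-x_{k-1}\le7\tau_k.
\]

\subsection{The ordered family}
For $p\in[a,b]$ and $s\in[H(a),H(b)]$, let $\Gamma(p,s)$ be the first root of $H=s$ met when starting from $p$ and moving right if $H(p)\le s$, or left if $H(p)\ge s$. It is the large time limit of the solution of $\dot w=s-H(w)$, $w(0)=p$. Therefore $\Gamma$ is nondecreasing in both arguments. Let $r(s)$ be the largest root of $H=s$ in $[a,b]$. Then $r$ is increasing and
\begin{equation}\label{e.r}
H\ge s\quad\text{on }[r(s),b].
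\end{equation}

The next lemma is a discrete and local version of the admissible solutions of~\cite[Section~3]{ATY}.

\begin{lemma}\label{l.family}
Almost surely, for every $\mu\in[H(a),H(b)-m]$ there is a unique sequence $(w_n)_{n\in\Z}$ in $[a,b]$ with
\begin{equation}\label{e.rec}
w_n=\Gamma(w_{n+1},\mu-V_n).
\end{equation}
The function $f_\mu$ equal to $w_n$ in the interior of $I_n$ is stationary under integer translations and has the following properties.
\begin{itemize}
\item[(i)] $w_n=r(\mu-V_n)$ at every reset $n$, and $f_\mu\ge r(\mu)$ everywhere.
\item[(ii)] A primitive of $f_\mu$ is a supersolution at level $\mu-\delta$.
\item[(iii)] If $\mu\le\nu$, then $f_\nu-f_\mu\ge(\nu-\mu)/M$. Moreover $w_n-a\ge-V_n/M$ and $b-w_n\ge(V_n+m)/M$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $s_i:=\mu-V_i\in[H(a),H(b)]$. Suppose that $n,n'$ satisfy~\eqref{e.reset} and that~\eqref{e.rec} holds at the indices $n,\dots,n'$. Since $H(w_{n'})=s_{n'}>s_n+D$, \eqref{e.drop} gives $H>s_n$ on $[w_{n'},b]$. Thus $w_{n'}>r(s_n)$. For $n\le i<n'$ we have $s_i\ge s_n$, so $\Gamma(r(s_n),s_i)\ge r(s_n)$. By monotonicity, $w_i\ge r(s_n)$ for all these $i$. As $w_n$ is a root of $H=s_n$, we conclude that $w_n=r(s_n)$, whatever the value of $w_{n'+1}$.

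There are resets arbitrarily far to the right. This gives existence, uniqueness and stationarity. The inequalities $f_\mu\ge r(\mu)$ and $f_\mu\le f_\nu$ hold at resets, and they propagate to the left because $\Gamma$ is monotone and $s_i\ge\mu$. Since $H(w_n)=\mu-V_n$ and $H$ is $M$-Lipschitz, (iii) follows.

Statement (ii) is clear in the interior of each $I_n$. At $(n+1)h$ the subdifferential is empty unless $w_n\le w_{n+1}$. In that case it is $[w_n,w_{n+1}]$, where $H\ge\mu-V_n$ by the definition of $\Gamma$.
\end{proof}

Choose equally spaced levels
\[
H(a)=\mu_0<\dots<\mu_N=H(b)-m,\qquad \delta/2\le\mu_{j+1}-\mu_j\le\delta,
\]
with $N=0$ if $H(b)-H(a)=m$. Write $f_j:=f_{\mu_j}$. We add the two constant functions $f_{-1}:=a$ and $f_{N+1}:=b$, and set $\mu_{N+1}:=\mu_N$. Note that $x\mapsto bx$ is a supersolution at level $\mu_{N+1}$. Define $p_j:=\E\int_0^1f_j\,dx$ for $-1\le j\le N+1$. By Lemma~\ref{l.family}(iii) and the choice of $\delta_0$,
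\begin{equation}\label{e.gaps}
p_0-a\ge\kappa,\qquad b-p_N\ge\kappa,\qquad p_{j+1}-p_j\ge\frac{\delta}{2M}\quad(-1\le j\le N).
\end{equation}

\subsection{The approximate effective Hamiltonian}
We carry out this construction on every piece, using (S1) for the decreasing ones. Let $H_\delta$ be the piecewise linear function through all the points $(p_j,\mu_j)$, $0\le j\le N$, of all the pieces, extended by constants. It is $M$-Lipschitz by Lemma~\ref{l.family}(iii).

Let $p_i^-\le p_i^+$ be the extreme ones among these nodes in $[c_{i-1},c_i]$. For $1\le i<\ell$ we have $p_i^+\le c_i-\kappa$ and $p_{i+1}^-\ge c_i+\kappa$. The function $H_\delta$ is constant on $[p_i^+,p_{i+1}^-]$, with value $H(c_i)$ for odd $i$ and $H(c_i)-m$ for even $i$.

On the last piece, $\mu_N>\max_{[-L,L]}H$. So~\eqref{e.r} gives $r(\mu_N)>L$, whence $p_\ell^+\ge L$. The first piece is symmetric, and therefore
\begin{equation}\label{e.cover}
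[-L,L]\subseteq[p_1^-,p_\ell^+].
\end{equation}

The change (S2) turns~\eqref{e.rec} at level $\mu$ into the same recursion for $-w_n$ at level $-\mu$. By uniqueness, it replaces $H_\delta$ by $-H_\delta(-\,\cdot)$. From now on coercivity enters only through the alternating pieces and~\eqref{e.cover}, which (S2) preserves. Thus \emph{every upper bound proved below yields the corresponding lower bound, with the same $H_\delta$.}

\subsection{Homotopy inside a cell}
We return to the increasing piece $[a,b]$. Let $A_k:[a,b]\to\R$ be the piecewise linear function with
\[
A_k(p_j)=\int_{x_{k-1}}^{x_k}f_j\,dx\qquad(-1\le j\le N+1).
\]
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(a,b)$, and we set $\F_k:=\F((-\infty,4k+3])$.

\begin{lemma}\label{l.A}
{\rm(i)} If $k$ is good, $A_k$ is strictly increasing. Otherwise $A_k=0$. In both cases $\|A_k'\|\le C\delta^{-1/2}K_k$.

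{\rm(ii)} The pair $(A_k,K_k)$ is $\F_k$-measurable. Its product with $\one_{\{\tau_k\le i\}}$ is $\F([4(k-i),4k+3])$-measurable.

{\rm(iii)} $\E[A_k(p)-pK_k]=0$ for every $p\in[a,b]$.
\end{lemma}

\begin{proof}
Let $k$ be good. By~\eqref{e.reset} at its two ends, the $k$th cell contains an interval $I_n$ with $V_n>-m$ and an interval $I_{n'}$ with $V_{n'}<0$. So $A_k$ is strictly increasing by Lemma~\ref{l.family}(iii). We have $\int_a^bA_k'\,dp=(b-a)K_k$, and~\eqref{e.gaps} gives $A_k'\le2M(b-a)K_k/\delta$. This proves (i).

Inside the cell, $f_j$ is computed from the reset at its right end by~\eqref{e.rec}. This proves (ii).

For (iii), it suffices to take $p=p_j$. Then
\[
\sum_{k=1}^n\big(A_k(p_j)-p_jK_k\big)=\int_{x_0}^{x_n}(f_j-p_j)\,dx.
\]
The expectation of the right side is bounded in $n$, because $\E|x_n-4n|\le C$ and $\E\int_0^{4n}(f_j-p_j)\,dx=0$. The terms on the left have the same law, so their mean is zero.
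\end{proof}

For good $k$, put $F_j(x):=\int_{x_{k-1}}^xf_j$. For $x$ in the $k$th cell, $0\le j\le N$ and $s\in[A_k(p_j),A_k(p_{j+1})]$, define
\[
\Theta_k(x,s):=\min\big\{F_{j+1}(x),\ F_j(x)+s-A_k(p_j)\big\}.
\]
The difference $F_{j+1}-F_j$ is nondecreasing, from $0$ to $A_k(p_{j+1})-A_k(p_j)$. Hence the formulas agree at the common endpoints, and $\Theta_k$ is defined for all $s\in[A_k(p_0),A_k(b)]$. It is nondecreasing and $1$-Lipschitz in $s$, and
\[
\Theta_k(x_{k-1},s)=0,\qquad\Theta_k(x_k,s)=s.
\]

\begin{lemma}\label{l.cell}
Let $k$ be good, $0\le j\le N$ and $A_k(p_j)\le s\le A_k(b)$. Suppose that $v$ is Lipschitz, that $v-\Theta_k(\cdot,s)$ is constant on the $k$th cell, and that $v'\le b$ to the right of $x_k$. Then $r(\mu_j)\le f_j\le v'\le b$ a.e.\ in the cell, and
\[
H(\xi)+V(x)\ge\mu_j-\delta\quad\text{for all }x\in(x_{k-1},x_k]\text{ and }\xi\in D^-v(x).
\]
\end{lemma}

\begin{proof}
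In the open cell, $v$ is the minimum of primitives of $f_i$ and $f_{i+1}$ for some $i\ge j$. This gives the bounds on $v'$ and the inequality for $x<x_k$. Now let $x_k=(n+1)h$, where $n$ is a reset. Every $\xi\in D^-v(x_k)$ satisfies $f_j(x_k-)\le\xi\le b$, and $f_j(x_k-)=r(\mu_j-V_n)$. By~\eqref{e.r}, $H(\xi)\ge\mu_j-V_n$.
\end{proof}

\section{A test function on a monotone piece}

We call a Lipschitz function $\Phi(x,y)$ an \emph{$e$-barrier} on an open set if, at every point of this set,
\begin{equation}\label{e.barrier}
H(\xi)+V(x)\ge H_\delta(-\zeta)-e\quad\text{for all }(\xi,\zeta)\in D^-\Phi(x,y).
\end{equation}
Note that $\xi$ and $\zeta$ then belong to the subdifferentials of the two partial functions. The following proposition is the main step of the proof.

\begin{proposition}\label{p.piece}
Let $[a,b]$ be a piece of either type, and let $p^-\le p^+$ be the extreme nodes of $H_\delta$ in it. There are a random variable $\eta$ with
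\begin{equation}\label{e.eta}
\|\eta\|_q\le C(T/\delta)^{1/2}
\end{equation}
and a random Lipschitz function $\Phi$ on $W\times\R$ with the following properties.
\begin{itemize}
\item[(a)] $\Phi$ is a $2\delta$-barrier in the interior of $W\times\R$.
\item[(b)] $\big|\Phi(x,y)-\max\{p^-(x-y),\,p^+(x-y)\}\big|\le\eta$.
\item[(c)] $\Phi(x,y)=v^\pm(x)-p^\pm y$ whenever $\pm(x-y)\ge\eta$. Here $v^\pm$ is a supersolution at level $H_\delta(p^\pm)-\delta$, and its derivative takes values in an interval $J^\pm\subseteq[a,b]$ on which $H\ge H_\delta(p^\pm)$. Moreover $a\in J^-$ and $b\in J^+$.
\end{itemize}
\end{proposition}

\begin{proof}
By (S1), under which $\Phi(x,y)$ becomes $\Phi(-x,-y)$, we may assume that the piece is increasing. Thus $p^-=p_0$ and $p^+=p_N$.

\step{1} {\it An implicit scheme.} Let $k_0$ be the largest integer with $4k_0+3<-5MT$, and set
\[
\varphi_{k_0}(y):=\max\{a(x_{k_0}-y),\ b(x_{k_0}-y)\}.
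\]
For $k>k_0$, let $\varphi_k:=\varphi_{k-1}$ if $k$ is not good. If $k$ is good, let $\varphi_k$ be the convex $C^1$ solution of
\begin{equation}\label{e.scheme}
\varphi_k=\varphi_{k-1}+A_k(-\varphi_k')
\end{equation}
given by Lemma~\ref{l.step}. Each $P_k:=-\varphi_k'$ is nonincreasing from $b$ to $a$, and $P_{k-1}\le P_k$. Define
\[
Y_k(p):=\sup\{y:P_k(y)>p\},\qquad Z_k:=Y_k-x_k,\qquad\varphi_k^*(p):=\inf_y\big(\varphi_k(y)+py\big).
\]
The function $\varphi_k^*$ is concave on $[a,b]$, with derivative $Y_k$. Since $A_k(b)=bK_k$, we have $\varphi_k(y)=b(x_k-y)$ near $y=-\infty$. Hence $\varphi_k^*(b)=bx_k$ and
\begin{equation}\label{e.height}
|\varphi_k^*(p)-px_k|=\Big|\int_p^bZ_k\Big|\le C\|Z_k\|.
\end{equation}
Since $Z_k$ is nonincreasing, \eqref{e.gaps} also gives
\begin{equation}\label{e.width}
|Z_k(p)|\le\kappa^{-1/2}\|Z_k\|\quad\text{for }p\in[p_0,p_N].
\end{equation}

\step{2} {\it The size of $Z_k$.} Let $X_k:=A_k'-K_k\in L^2(a,b)$. By Lemma~\ref{l.A}(iii), $\E X_k=0$. The number $K_k$ is the average of $A_k'$ over $(a,b)$. Viewing it as a constant function, we have
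\[
\langle A_k',K_k\rangle=\|K_k\|^2,\qquad\|K_k\|\le\|A_k'\|,\qquad\|X_k\|\le\|A_k'\|.
\]
We apply Lemma~\ref{l.step} with $x=x_{k-1}$. It gives
\begin{equation}\label{e.incr}
\|Z_k-Z_{k-1}\|\le3\|A_k'\|
\end{equation}
and $\|Z_k+K_k\|^2=\|Z_{k-1}\|^2+2\langle A_k',Z_k+K_k\rangle$. Expanding this identity, we find
\begin{align*}
\|Z_k\|^2&=\|Z_{k-1}\|^2+2\langle X_k,Z_k\rangle+\|K_k\|^2\\
&\le\|Z_{k-1}\|^2+2\langle X_k,Z_{k-1}\rangle+7\|A_k'\|^2.
\end{align*}
These bounds are trivial if $k$ is not good. Also $Z_{k_0}=0$. By Lemma~\ref{l.A}, the hypotheses of Lemma~\ref{l.mart} hold with $B=C\delta^{-1/2}$.

Let $k_1:=\lceil5MT/4\rceil$, and let $k_2$ be the first good index after $k_1$. The cells with $k_0<k\le k_2$ cover $W$. For a large constant $C_0$, set
\[
\eta:=C_0\Big(1+\max_{k_0<k\le k_2}\big(\|Z_k\|+K_k\big)\Big).
\]
Lemma~\ref{l.mart} bounds the $L^q(\P)$ norm of $\max_{k\le k_1}\|Z_k\|$ by $C(T/\delta)^{1/2}$. The only nontrivial step after $k_1$ is controlled by~\eqref{e.incr}. The lengths $K_{k_2}$ and $K_k$ have uniformly exponential tails, so $\|\max_{k_0<k\le k_2}K_k\|_q\le CT^{1/2}$. This proves~\eqref{e.eta}.

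\step{3} {\it Truncation of the slopes.} Define
\[
\tilde\varphi_k(y):=\max_{p_0\le p\le p_N}\big(\varphi_k^*(p)-py\big),\qquad s_k:=\tilde\varphi_k-\tilde\varphi_{k-1}.
\]
Then $\tilde P_k:=-\tilde\varphi_k'=\min\{p_N,\max\{p_0,P_k\}\}$. Moreover $\tilde\varphi_k\le\varphi_k$, with equality where $P_k\in[p_0,p_N]$. As $\tilde P_{k-1}\le\tilde P_k$, the function $s_k$ is nonincreasing. We claim that, for good $k$,
\begin{equation}\label{e.s}
A_k\big(\tilde P_k(y)\big)\le s_k(y)\le A_k(b)\quad\text{for all }y.
\end{equation}
The upper bound follows from $\varphi_k\le\varphi_{k-1}+A_k(b)$. For the lower bound, recall that $P_k$ is continuous and consider three cases.
\begin{itemize}
\item If $P_k(y)\in[p_0,p_N]$, then $s_k(y)\ge\varphi_k(y)-\varphi_{k-1}(y)=A_k(P_k(y))$.
\item If $P_k(y)>p_N$, take $y'>y$ with $P_k(y')=p_N$. Then $s_k(y)\ge s_k(y')\ge A_k(p_N)$.
\item If $P_k(y)<p_0$, take $y'<y$ with $P_k(y')=p_0$. On $(y',\infty)$ we have $\tilde P_{k-1}=\tilde P_k=p_0$, so $s_k(y)=s_k(y')\ge A_k(p_0)$.
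\end{itemize}

\step{4} {\it Definition of $\Phi$ and proof of {\rm(a)}.} For good $k>k_0$ and $x\in[x_{k-1},x_k]$, set
\[
\Phi(x,y):=\tilde\varphi_{k-1}(y)+\Theta_k\big(x,s_k(y)\big).
\]
Then $\Phi(x_k,\cdot)=\tilde\varphi_k$, so $\Phi$ is continuous across cells, and $\Phi_x\in[a,b]$. Since $\Theta_k$ is nondecreasing and $1$-Lipschitz in $s$, for each $x$ in the cell we have
\begin{equation}\label{e.yslope}
p_0\le\tilde P_{k-1}\le-\Phi_y(x,\cdot)\le\tilde P_k\quad\text{a.e.}
\end{equation}
Let $x\in(x_{k-1},x_k]$ and $(\xi,\zeta)\in D^-\Phi(x,y)$. Let $j\le N$ be the largest index with $p_j\le\tilde P_k(y)$. By~\eqref{e.yslope} and the continuity of $\tilde P_k$, we have $p_0\le-\zeta\le\tilde P_k(y)$. Since $H_\delta$ is nondecreasing on $[p_0,p_N]$, it follows that $H_\delta(-\zeta)\le\mu_j+\delta$. On the other hand, $s_k(y)\ge A_k(p_j)$ by~\eqref{e.s}. Lemma~\ref{l.cell} applied to $\Phi(\cdot,y)$ gives $H(\xi)+V(x)\ge\mu_j-\delta$. This proves (a).

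\step{5} {\it Proof of {\rm(b)} and {\rm(c)}.} By~\eqref{e.height},
\[
\big|\tilde\varphi_k(y)-\max\{p_0(x_k-y),\,p_N(x_k-y)\}\big|\le C\|Z_k\|.
\]
As $|\Phi_x|\le C$, (b) follows if $C_0$ is large.

Let $x\in W$ lie in the $k$th cell. If $x-y\le-\eta$, then $y>Y_k(p_0)$ by~\eqref{e.width}, so $P_{k-1}(y)\le P_k(y)\le p_0$. If $x-y\ge\eta$, then $y<Y_{k-1}(p_N)$, so $P_k(y)\ge P_{k-1}(y)>p_N$. In both cases $\Phi(x,y)=v^\pm(x)-p^\pm y$, where
\[
v^\pm(x):=\varphi_{k-1}^*(p^\pm)+\Theta_k\big(x,\varphi_k^*(p^\pm)-\varphi_{k-1}^*(p^\pm)\big).
\]
By~\eqref{e.s}, the second argument of $\Theta_k$ is at least $A_k(p^\pm)$. Lemma~\ref{l.cell} and~\eqref{e.r} now give (c), with $J^-=[a,b]$ and $J^+=[r(\mu_N),b]$.
\end{proof}

\section{Error estimates by gluing}

\subsection{Proof of the estimate for general data}
We first show how the estimate follows from a barrier defined for all slopes. Let $\Phi_i$ and $v_i^\pm$ be the functions given by Proposition~\ref{p.piece} for the piece $[c_{i-1},c_i]$. From now on $\eta$ is the largest of the corresponding random variables.

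\begin{proposition}\label{p.global}
If $\Lambda\le T$, there is a $(2\delta+\sigma)$-barrier $\Phi$ on $\{|x|<4MT\}\times\R$ such that
\[
\Phi(x,y)\ge L|x-y|-C(\eta+\Lambda)\quad\text{and}\quad\Phi(x,x)\le C(\eta+\Lambda).
\]
\end{proposition}

\begin{proof}[Proof of the first statement of Theorem~\ref{t.unit}]
Let $u_\delta$ solve~\eqref{e.hom} with $H_\delta$ in place of $\bar H$, and suppose that $\Lambda\le T$. By Lemma~\ref{l.comp}(ii), $u(x,t)-u_\delta(y,t)$ is a subsolution of
\[
w_t+H(w_x)+V(x)-H_\delta(-w_y)=0,
\]
and it is at most $L|x-y|$ at $t=0$. The function $\Phi(x,y)+(2\delta+\sigma)t$ is a supersolution. We apply Lemma~\ref{l.comp}(i) with $r=4MT$ and $M'=\sqrt2M$, and then take $y=x$. This gives
\[
u-u_\delta\le C(\eta+\Lambda)+(2\delta+\sigma)T\quad\text{in }Q_T.
\]
If $\Lambda>T$, the same bound is trivial, since $|u-u_\delta|\le CT$. The right side does not depend on $g$, and the lower bound follows by (S2). In view of~\eqref{e.Lambda} and~\eqref{e.eta},
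\begin{equation}\label{e.delta}
\Big\|\sup_{\Lip(g)\le L}\ \sup_{Q_T}|u-u_\delta|\Big\|_q\le C\Big(\Big(\frac T\delta\Big)^{1/2}+\delta T+\sigma T+\frac{\log T}{\pi(\sigma)}\Big).
\end{equation}

For $g(x)=px$ we have $u_\delta(0,T)=-TH_\delta(p)$, while $u(0,T)/T\to-\bar H(p)$ almost surely by~\cite{ATY}. Divide~\eqref{e.delta} by $T$, and send first $T\to\infty$ and then $\sigma\to0$. We obtain
\begin{equation}\label{e.Hdelta}
|\bar H-H_\delta|\le C\delta\quad\text{on }[-L,L].
\end{equation}
Both $\bar u$ and $u_\delta$ are $L$-Lipschitz in $x$, so $|\bar u-u_\delta|\le C\delta T$ in $Q_T$. We conclude by taking $\delta=\delta_0T^{-1/3}$ in~\eqref{e.delta}.
\end{proof}

\subsection{Gluing across a flat piece}
Suppose that $\Lambda\le T$. We can then choose points $z_0<\dots<z_{n_*}$ in $W$ with
\[
z_0\le-4MT,\qquad z_{n_*}\ge4MT,\qquad z_{n+1}-z_n\le2\Lambda,\qquad V(z_n)\ge-\sigma.
\]

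\begin{lemma}\label{l.bridge}
Let $v_1,v_2$ be Lipschitz supersolutions at level $\mu-\delta$ in the interior of $W$. Suppose that $v_1'\le v_2'$, and that both derivatives take values in an interval $J$ on which $H\ge\mu$. Let the numbers $\beta_n$ satisfy
\[
v_1(z_{n+1})-v_1(z_n)\le\beta_{n+1}-\beta_n\le v_2(z_{n+1})-v_2(z_n).
\]
For $x\in[z_n,z_{n+1}]$, define
\[
v(x):=\min\big\{\beta_n+v_2(x)-v_2(z_n),\ \beta_{n+1}+v_1(x)-v_1(z_{n+1})\big\}.
\]
Then $v(z_n)=\beta_n$, $v'\in J$, and $v$ is a supersolution at level $\mu-\delta-\sigma$ in $(z_0,z_{n_*})$. If $\beta_{n+1}-\beta_n$ equals the increment of $v_i$, then $v-v_i$ is constant on $[z_n,z_{n+1}]$.
\end{lemma}

\begin{proof}
The values at $z_n$ and the last assertion follow from the fact that $v_2-v_1$ is nondecreasing. Between consecutive points, $v$ is a minimum of supersolutions. Every $\xi\in D^-v(z_n)$ lies in $J$, so $H(\xi)+V(z_n)\ge\mu-\sigma$.
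\end{proof}

By Proposition~\ref{p.piece}(c), the lemma applies for $1\le i<\ell$ to $v_1=v_i^+$ and $v_2=v_{i+1}^-$, with $\mu$ the value of $H_\delta$ on $[p_i^+,p_{i+1}^-]$. Indeed, $v_1'\le c_i\le v_2'$, and the intervals $J_i^+$ and $J_{i+1}^-$ meet at $c_i$.

\begin{proof}[Proof of Proposition~\ref{p.global}]
Let $\lambda:=C_1(\eta+\Lambda)$ with $C_1>4$ large, and put $d_i:=i\lambda$. Let $\chi$ be the convex, piecewise linear function with $\chi(0)=0$ whose slope is $p_i^-$ on $(d_i-\lambda/2,d_i)$ and $p_i^+$ on $(d_i,d_i+\lambda/2)$, for $1\le i\le\ell$. We extend it with slopes $p_1^-$ and $p_\ell^+$. By~\eqref{e.cover}, $\chi(z)\ge L|z|-C\lambda$. So it suffices to construct a barrier with
\begin{equation}\label{e.chi}
|\Phi(x,y)-\chi(x-y)|\le C\lambda.
\end{equation}

Set $\Psi_i(x,y):=\Phi_i(x,y+d_i)+\chi(d_i)$. This is a $2\delta$-barrier. By Proposition~\ref{p.piece}(b), it is within $\eta$ of $\chi(x-y)$ when $|x-y-d_i|\le\lambda/2$. The same is true for all $x-y\le d_1$ if $i=1$, and for all $x-y\ge d_\ell$ if $i=\ell$.

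Fix $1\le i<\ell$, and define on $W\times\R$
\begin{align*}
U_1(x,y)&:=v_i^+(x)-p_i^+(y+d_i)+\chi(d_i),\\
U_2(x,y)&:=v_{i+1}^-(x)-p_{i+1}^-(y+d_{i+1})+\chi(d_{i+1}).
\end{align*}
Then $\Psi_i=U_1$ for $x-y\ge d_i+\eta$, and $\Psi_{i+1}=U_2$ for $x-y\le d_{i+1}-\eta$. For each $y$, let $B_i(\cdot,y)$ be the function of Lemma~\ref{l.bridge} with
\[
\beta_n=\max\{U_1(z_n,y),\,U_2(z_n,y)\}.
\]
The formula for $B_i$ shows that $-\partial_yB_i\in[p_i^+,p_{i+1}^-]$, where $H_\delta$ is constant. Hence $B_i$ is a $(\delta+\sigma)$-barrier. Also $|B_i-\max\{U_1,U_2\}|\le C\Lambda$.

By Proposition~\ref{p.piece}(b) and (c), $U_1$ and $U_2$ are within $\eta$ of two affine functions of $x-y$. The maximum of these equals $\chi$ on $[d_i,d_{i+1}]$, they cross at $d_i+\lambda/2$, and their slopes differ by at least $2\kappa$. If $x-y\le d_i+\lambda/4$ and $x\in[z_n,z_{n+1}]$, it follows that
\[
U_1(\cdot,y)-U_2(\cdot,y)\ge\kappa\lambda/2-2\eta-C\Lambda>0\quad\text{on }[z_n,z_{n+1}],
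\]
provided $C_1$ is large. Therefore $B_i=U_1$ for $x-y\le d_i+\lambda/4$. In the same way, $B_i=U_2$ for $x-y\ge d_{i+1}-\lambda/4$.

We now put $\Phi:=\Psi_i$ where $|x-y-d_i|<\lambda/4$, and $\Phi:=B_i$ where $d_i+\eta<x-y<d_{i+1}-\eta$. We also put $\Phi:=\Psi_1$ where $x-y<d_1$, and $\Phi:=\Psi_\ell$ where $x-y>d_\ell$. These open sets cover $\{|x|<4MT\}\times\R$, and the definitions agree on their overlaps. So $\Phi$ is a $(2\delta+\sigma)$-barrier satisfying~\eqref{e.chi}.
\end{proof}

\subsection{Affine data}
Here one supersolution is enough, and no scheme is needed.

\begin{proof}[Proof of the second statement of Theorem~\ref{t.unit}]
Take $\delta:=\delta_0/T$. Consider first an increasing piece and a slope $p\in[p_0,p_N]$. Let $v_p$ be the continuous function with $v_p(x_{k_0})=px_{k_0}$ which differs from $\Theta_k(\cdot,A_k(p))$ by a constant on each nondegenerate cell with $k>k_0$. By Lemma~\ref{l.cell}, it is a supersolution at level $H_\delta(p)-2\delta$. We have
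\[
v_p(x_k)-px_k=\sum_{k_0<i\le k}\big(A_i(p)-pK_i\big).
\]
By Lemma~\ref{l.A}, we may apply Lemma~\ref{l.mart} to these partial sums with $B=C$. Together with the bound on the lengths of the cells, this gives
\begin{equation}\label{e.vp}
\Big\|\sup_{x\in W}|v_p(x)-px|\Big\|_q\le CT^{1/2}.
\end{equation}
Decreasing pieces are handled by (S1). For $p=p^\pm$, Lemma~\ref{l.cell} shows that $v_p$ has the properties of $v^\pm$ listed in Proposition~\ref{p.piece}(c).

By~\eqref{e.cover}, the only remaining slopes are $p=(1-s)p_i^++sp_{i+1}^-$ with $0<s<1$. If $\Lambda\le T$, we apply Lemma~\ref{l.bridge} with $v_1=v_{p_i^+}$, $v_2=v_{p_{i+1}^-}$ and $\beta_n=(1-s)v_1(z_n)+sv_2(z_n)$. It yields a supersolution $v_p$ at level $H_\delta(p)-\delta-\sigma$, within $C\Lambda$ of $(1-s)v_1+sv_2$.

In both cases, if $\Lambda\le T$, Lemma~\ref{l.comp}(i) gives
\[
u(x,t)-px+tH_\delta(p)\le2\sup_{|z|\le4MT}|v_p(z)-pz|+(2\delta+\sigma)T\quad\text{in }Q_T.
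\]
If $\Lambda>T$, the left side is at most $C\Lambda$. We conclude by (S2), \eqref{e.Lambda}, \eqref{e.Hdelta} and~\eqref{e.vp}.
\end{proof}

\section{Optimality of the rates}

This section is independent of the preceding constructions. As before, $u$ denotes the solution of~\eqref{e.pde} with $\ep=1$.

\subsection{The exponent $1/3$}
Fix $d\in[0,1/4]$, and let
\[
H(p):=\begin{cases}
|p+1|-1&\text{for }p\le0,\\
-dp&\text{for }0\le p\le1,\\
p-1-d&\text{for }p\ge1.
\end{cases}
\]
This Hamiltonian is quasi-convex if $d=0$, and it has two wells if $d>0$. Let $(U_k)_{k\in\Z}$ be independent and uniform on $[-1,0]$. On $[k,k+1]$ the potential starts from $-1$ and rises with slope $3$ to the height $U_k$. It stays there for a length $1/3$, and then rises with slope $3$ to $V(k+2/3)=0$. Finally it falls with slope $-3$ to $V(k+1)=-1$. Then (P1)--(P3) hold with $m=1$ and $\pi\equiv1$.

\begin{proof}[Proof of Theorem~\ref{t.lower}{\rm(i)}]
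\step{1} {\it Explicit solutions.} Let $I=[\mu_-,\mu_+]:=[-3/4,-1/2]$. For $\mu\in I$, let $E_\mu$ consist of the points of the intervals $[k,k+2/3]$ where $V\le\mu$, and the points of the intervals $[k+2/3,k+1]$ where $V\le\mu+d$. Set
\[
f_\mu:=\mu-V+(1+d)\one_{E_\mu},\qquad F_\mu(x):=\int_0^xf_\mu.
\]
Then $f_\mu$ is nondecreasing in $\mu$, and $H(f_\mu)+V=\mu$. In each unit interval, $f_\mu$ has two jumps. It jumps down from $1+d$ to $0$ at a point where $\mu-V=0$, and $H\le0$ on $[0,1+d]$. It jumps up from $-d$ to $1$ at a point where $\mu-V=-d$, and $H\ge-d$ on $[-d,1]$. Thus $F_\mu(x)-\mu t$ is a viscosity solution.

The set $E_\mu\cap[k,k+1]$ has length $(2\mu+2+d+\one_{\{U_k\le\mu\}})/3$. Therefore
\[
F_\mu(k+1)-F_\mu(k)=p(\mu)+X_k(\mu),\qquad p(\mu):=\beta+\gamma\mu,
\]
where $\gamma:=2+d$, $\beta:=\frac12+(1+d)(1+\frac d3)$ and, with $\lambda:=(1+d)/3$,
\[
X_k(\mu):=\lambda\big(\one_{\{U_k\le\mu\}}-\mu-1\big)-\Big(\int_k^{k+1}V\,dx+\frac12\Big).
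\]
The $X_k$ are independent, bounded and centered. For each $\mu\in I$, Hoeffding's inequality and the Borel-Cantelli lemma give, almost surely,
\begin{equation}\label{e.fluct}
F_\mu(x)-p(\mu)x=O(|x|^{3/5})\quad\text{as }|x|\to\infty.
\end{equation}
By Lemma~\ref{l.comp}(i), $\bar H(p(\mu))=\mu$. In particular $\bar H$ is affine on $p(I)$. We take
\[
g(x):=\max\{p(\mu_-)x,\ p(\mu_+)x\}.
\]
Then $\bar u(x,t)=g(x-t/\gamma)+\beta t/\gamma$, so that $\bar u(n,\gamma n)=\beta n$. Since $g$ is positively homogeneous and $u,\bar u$ are Lipschitz, it suffices to show that, almost surely,
\begin{equation}\label{e.goal}
u(n,\gamma n)-\beta n\ge cn^{2/3}\quad\text{for all large integers }n.
\end{equation}

\step{2} {\it A subsolution.} Let $\conc$ denote the least concave majorant on $I$. This operation commutes with the addition of affine functions. It preserves suprema and the values at $\mu_\pm$. Define
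\[
b_0:=0,\qquad b_{k+1}:=\conc(b_k+X_k),\qquad a_k(\mu):=b_k(\mu)+kp(\mu),
\]
and
\[
v_k(x,t):=\sup_{\mu\in I}\big(a_k(\mu)+F_\mu(x)-F_\mu(k)-\mu t\big).
\]
Each $v_k$ is a supremum of uniformly Lipschitz solutions, hence a subsolution. Since $a_{k+1}=\conc(a_k+p+X_k)$, we have $v_{k+1}\ge v_k$, with equality on the line $x=k+1$.

Set $v:=v_0$ for $x\le1$, and $v:=v_k$ for $k\le x\le k+1$, $k\ge1$. A test function which touches $v$ from above on the line $x=k+1$ also touches $v_k$ from above. So $v$ is a subsolution.

Since $f_\mu$ is nondecreasing in $\mu$, induction gives $a_k(\mu)\le a_k(\mu_+)=F_{\mu_+}(k)$. Hence $v(x,0)=F_{\mu_+}(x)$ for $x\ge0$, while $v(x,0)=F_{\mu_-}(x)$ for $x\le0$. By~\eqref{e.fluct} and Lemma~\ref{l.comp}(i),
\[
u(n,\gamma n)-\beta n\ge v(n,\gamma n)-\beta n-O(n^{3/5})=\sup_Ib_n-O(n^{3/5}).
\]
Let
\[
\alpha_k:=\int_Ib_k\,d\mu-\frac{|I|}2\big(b_k(\mu_-)+b_k(\mu_+)\big)\ge0
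\]
be the area between $b_k$ and its chord. We have $b_n(\mu_\pm)=O(n^{3/5})$ by~\eqref{e.fluct}. Thus~\eqref{e.goal} will follow once we show that $\alpha_n\ge cn^{2/3}$ for large $n$.

\step{3} {\it Growth of the area.} Let $\E_k$ denote the expectation conditioned on $U_0,\dots,U_{k-1}$. Since $X_k$ is centered and $\conc$ preserves endpoint values,
\[
\E_k[\alpha_{k+1}]-\alpha_k=\E_k[G_k],\qquad G_k:=\int_I(b_{k+1}-b_k-X_k)\,d\mu.
\]
The last integrand is nonnegative. Let $0<r\le1/16$, and suppose that $U=U_k$ lies in $J:=[-5/8,-9/16]$. On $[U-r,U]$, the concave function $b_{k+1}$ lies above the chord of $b_k+X_k$. The function $X_k$ is affine on $[U-r,U)$ and jumps by $\lambda$ at $U$. Also, $b_k$ exceeds its chord over this interval by at most $r(b_k'(U-r)-b_k'(U))$. Therefore
\[
G_k\ge\frac{\lambda r}2-r^2\big(b_k'(U-r)-b_k'(U)\big).
\]
By concavity, $b_k$ exceeds its chord over $I$ by at most $2\alpha_k/|I|$. So the oscillation of $b_k'$ on $[-11/16,-9/16]$ is at most $C\alpha_k$, and
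\[
\int_J\big(b_k'(U-r)-b_k'(U)\big)\,dU\le Cr\alpha_k.
\]
Averaging over $U_k$, we obtain $\E_k[G_k]\ge cr-C_2r^3\alpha_k$. For large $n$ we choose $r:=(C_2n)^{-1/3}$, which gives
\[
\alpha_{k+1}\ge\Big(1-\frac1n\Big)\alpha_k+cn^{-1/3}+m_k,\qquad m_k:=\alpha_{k+1}-\E_k[\alpha_{k+1}].
\]
The martingale differences $m_k$ are bounded, because $|b_{k+1}-b_k|\le\sup_I|X_k|$. Iterating from $\alpha_0=0$, and using $\sum_{i<n}(1-1/n)^i\ge n/2$, we find
\[
\alpha_n\ge cn^{2/3}+\sum_{k=0}^{n-1}\Big(1-\frac1n\Big)^{n-1-k}m_k.
\]
By Azuma's inequality, the sum is below $-n^{3/5}$ with probability at most $\exp(-cn^{1/5})$. The Borel-Cantelli lemma completes the proof.
\end{proof}

\subsection{The contribution of the flat pieces}

\begin{proof}[Proof of Theorem~\ref{t.lower}{\rm(ii)}]
Now let $(U_k)$ be independent with $\P[U_k\le\sigma]=\sigma^\theta$ for $0\le\sigma\le1$. Let $V$ be the piecewise linear function with $V(k)=-1$ and $V(k+1/2)=-U_k$. Then (P1)--(P3) hold, and $\pi(\sigma)=\sigma^\theta$ for $\sigma\le1$. For $H(p)=|p|$ and $g=0$, the value $u(x,T)$ is the minimum of $-\int_0^TV(y(t))\,dt$ over $1$-Lipschitz paths $y$ starting at $x$. Moving to a point where $V$ is close to $0$ and staying there shows that $\bar u=0$.

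For a large integer $T$, put
\[
\sigma:=\Big(\frac{\log T}T\Big)^{1/(1+\theta)},\qquad n:=\lfloor e\sigma T\rfloor=\lfloor e\sigma^{-\theta}\log T\rfloor,\qquad e:=\frac1{8(1+\theta)}.
\]
The interval $[-T,T]$ contains at least $c/\sigma$ disjoint runs of $2n$ consecutive unit intervals. On a given run, all $U_k$ exceed $\sigma$ with probability $(1-\sigma^\theta)^{2n}\ge T^{-4e}$. So the probability that no run has this property is at most $\exp(-T^c)$, which is summable in $T$.

Let $x$ be the center of a run with this property. A path from $x$ which stays in the run costs at least $\sigma T$. A path which leaves it crosses $n$ unit intervals, each at a cost of at least $1/2$. Hence $u(x,T)\ge c\sigma T$. The Borel-Cantelli lemma and the Lipschitz continuity of $u$ in time give the result.
\end{proof}

\appendix
\section{Auxiliary lemmas}

\subsection{One step of the implicit scheme}
Let $\mathcal C$ be the class of convex functions $\varphi$ on $\R$ such that $-\varphi'$ equals $b$ on a left half-line and converges to $a$ exponentially fast at $+\infty$. For $\varphi\in\mathcal C$, the function $Y_\varphi(p):=\sup\{y:-\varphi'(y)>p\}$ is nonincreasing and belongs to $L^2(a,b)$.

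\begin{lemma}\label{l.step}
Let $A:[a,b]\to\R$ be piecewise linear and strictly increasing, and let $\varphi\in\mathcal C$. There is $\psi\in\mathcal C\cap C^1(\R)$ with $\psi=\varphi+A(-\psi')$ and $-\psi'\ge-\varphi'$. Moreover, for every $x\in\R$,
\[
\|Y_\psi-x\|^2=\|Y_\varphi-x\|^2+2\langle A',Y_\psi-x\rangle
\quad\text{and}\quad\|Y_\psi-Y_\varphi\|\le2\|A'\|.
\]
\end{lemma}

\begin{proof}
Let $P:=-\varphi'$, and suppose that $P=b$ on $(-\infty,y_0]$. Extend $A$ to an increasing bi-Lipschitz map of $\R$. Let $Q$ be the solution of
\begin{equation}\label{e.ode}
(A(Q))'=P-Q,\qquad Q=b\quad\text{on }(-\infty,y_0].
\end{equation}
This is an ordinary differential equation for $A(Q)$ whose right side is Lipschitz in the unknown. The constant $b$ is a supersolution. For each $y_1$, the constant $P(y_1)$ is a subsolution on $(-\infty,y_1]$. Hence $P\le Q\le b$, and $Q$ is Lipschitz and nonincreasing. The inequality
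\[
(A(Q)-A(a))'\le(P-a)-c\,(A(Q)-A(a)),
\]
with $c>0$ depending on $A$, shows that $Q\to a$ exponentially. The function $\psi:=\varphi+A(Q)$ satisfies $-\psi'=Q$, which proves the first assertion.

By~\eqref{e.ode}, $(Q-P)\,dy=-A'(Q)\,dQ$. The change of variables $p=Q(y)$ gives
\begin{equation}\label{e.change}
\int_\R\chi(y,Q(y))\,(Q-P)(y)\,dy=\int_a^b\chi(Y_\psi(p),p)\,A'(p)\,dp
\end{equation}
whenever either side converges absolutely. Up to a null set,
\[
S:=\{(y,p):P(y)<p<Q(y)\}=\{(y,p):Y_\varphi(p)<y<Y_\psi(p)\}.
\]
Fubini's theorem and~\eqref{e.change} yield
\[
\|Y_\psi-x\|^2-\|Y_\varphi-x\|^2=\iint_S2(y-x)\,dy\,dp=2\langle A',Y_\psi-x\rangle.
\]
On $S$ we have $Y_\varphi(p)\ge Y_\varphi(Q(y))$. Therefore
\begin{align*}
\|Y_\psi-Y_\varphi\|^2&=\iint_S2\big(y-Y_\varphi(p)\big)\,dy\,dp\\
&\le2\int_\R\big(y-Y_\varphi(Q(y))\big)(Q-P)(y)\,dy=2\langle A',Y_\psi-Y_\varphi\rangle.
\end{align*}
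The Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\subsection{A maximal inequality}
Let $\F_k$ and $\tau_k$ be as in Section~\ref{s.stat}. In this subsection, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the norm and scalar product of a separable Hilbert space.

\begin{lemma}\label{l.mart}
Let $B>0$, and let $X_k$, $Z_k$ be $\F_k$-measurable random vectors. Assume that $\E X_k=0$ and $|X_k|\le B\tau_k$, and that $X_k\one_{\{\tau_k\le i\}}$ is $\F([4(k-i),\infty))$-measurable for every $i\ge1$. Assume also that $Z_{k_0}=0$ and that, for $k>k_0$,
\[
|Z_k-Z_{k-1}|\le B\tau_k,\qquad|Z_k|^2\le|Z_{k-1}|^2+2\langle X_k,Z_{k-1}\rangle+B^2\tau_k^2.
\]
Then $\big\|\max_{k_0\le k\le k_0+n}|Z_k|\big\|_q\le CBn^{1/2}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
We may take $k_0=0$. By (P2), $X_{k+i}\one_{\{\tau_{k+i}<i\}}$ is independent of $\F_k$. Since $\E X_{k+i}=0$,
\[
\E[X_{k+i}\mid\F_k]=\E\big[X_{k+i}\one_{\{\tau_{k+i}\ge i\}}\mid\F_k\big]-\E\big[X_{k+i}\one_{\{\tau_{k+i}\ge i\}}\big].
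\]
The $L^{2q}$ norm of this vector is at most $CBe^{-ci}$. Hence
\[
R_k:=\sum_{i\ge1}\E[X_{k+i}\mid\F_k]\quad\text{and}\quad M_k:=X_k+R_k-R_{k-1}
\]
have $L^{2q}$ norms at most $CB$, and $\E[M_k\mid\F_{k-1}]=0$. Summation by parts gives
\[
\sum_{i=1}^k\langle X_i,Z_{i-1}\rangle=\sum_{i=1}^k\langle M_i,Z_{i-1}\rangle+\sum_{i=1}^k\langle R_i,Z_i-Z_{i-1}\rangle-\langle R_k,Z_k\rangle.
\]
Let $Z^*:=\max_{k\le n}|Z_k|$. It belongs to $L^{2q}$, since $Z^*\le B\sum_{k\le n}\tau_k$. We take the maximum over $k\le n$ of the absolute value of each term on the right, and estimate it in $L^q$.
\begin{itemize}
\item For the first term, the Burkholder-Davis-Gundy inequality gives the bound $C\|Z^*(\sum_{i\le n}|M_i|^2)^{1/2}\|_q\le CBn^{1/2}\|Z^*\|_{2q}$.
\item The second term is bounded by $CB^2n$.
\item The third is bounded by $\|Z^*(\sum_{i\le n}|R_i|^2)^{1/2}\|_q\le CBn^{1/2}\|Z^*\|_{2q}$.
\end{itemize}
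Summing the assumed inequality for $|Z_k|^2$, we arrive at
\[
\|Z^*\|_{2q}^2\le CB^2n+CBn^{1/2}\|Z^*\|_{2q},
\]
which implies the claim.
\end{proof}

\end{document}
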